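\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\qlbar}{{\overline{\mathbb{Q}}_\ell}}
\newcommand{\br}[1]{\langle{#1}\rangle}
\newcommand{\pch}[2]{\mathord{\downarrow}^{(#1)}_{(#2)}}
\newcommand{\tspx}[1]{\textup{\textbf{TSp}}_x\bigl(#1\bigr)}
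\newcommand{\chix}[1]{\mathcal{X}_x(#1)}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title[The restriction formula for Springer representations]{A short proof of the restriction formula for Springer representations of classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a Weyl group of type $B$, $C$ or $D$, D.~Kim determined the restriction of the graded Springer representations to the maximal parabolic subgroup in the same series. We give a short proof of this formula which treats the three types together. The main point is that passing from a nilpotent element $N$ to the element induced on $l^\perp/l$ amounts to restricting the bilinear forms $\br{u,N^ru'}$ to a hyperplane.
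\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}
Let $G$ be a symplectic or special orthogonal group in odd characteristic, and let $N$ be a nilpotent element of its Lie algebra. The cohomology of the Springer fiber $\cB_N$ is a graded representation of the Weyl group $W$ \cite{spr76, lus81}, and also of the component group $A(N)$ of the centralizer of $N$. Its character can be computed by the algorithm of Shoji and Lusztig \cite{sho83, lus86}. Kim \cite[Theorem 4.1]{kim18} found a closed formula for the restriction of this character to the parabolic subgroup $W'\subset W$ attached to an isotropic line. The formula refines the ungraded one in \cite{kim16}, and it determines the Betti numbers of $\cB_N$ recursively. Analogues in characteristic 2 and in the exotic case are given in \cite{kim19}.

Kim's proof follows Srinivasan \cite{sri77} in writing a trace of Frobenius as a sum over the rational isotropic lines $l\subset\ker N$. The difficulty is to identify the rational orbit of the element $N_l$ induced on $l^\perp/l$. For rectangular Jordan types this is done in \cite[Section 7]{kim18} by stratifying $\mathbb{P}(\ker N)$ and writing down a basis of $l^\perp/l$ on each stratum, with cases according to the parities of the sides of the rectangle and the choice of Frobenius map. General Jordan types are reduced to rectangles in \cite[Section 8]{kim18} by constructing elements of the centralizer in four further cases. Shoji's theory of split nilpotent elements then converts the traces into graded characters.

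The purpose of this paper is to prove the formula without these steps. We keep the sum over lines, but we describe a rational orbit by the ranks and discriminants of the forms $\br{u,N^ru'}$, $r\geq0$, on the whole space. The forms of $N_l$ are obtained by restricting those of $N$ to the hyperplane $l^\perp$. Each of them therefore loses a hyperbolic plane, a line, or nothing (Lemma \ref{lem:hyp}), and this gives the orbit of $N_l$ for all Jordan types and all Frobenius maps at once. The coefficients in the formula are then the familiar numbers of points on a quadric and off it. The grading is recovered from purity alone, so we need neither split elements nor the vanishing of odd cohomology.

The ingredients have a long history. The Jordan type of $N_l$, and the quadric which governs it, appear in \cite{sri77, sho83, vl89}. The classification of rational orbits by discriminants goes back to Wall \cite{wal63} and Springer--Steinberg \cite{ss70}, and the functions $\br{u,N^ru}$ are used in Hesselink's classification \cite{hes79}. The sum over lines rests on \cite{hs79, bm83}; it is \cite[Proposition 6.1]{kim18} in a different normalization. Purity is due to Springer \cite{spr84}. We recall the proofs of these last two facts, neither of which involves a case analysis. What we add is the use of Lemma \ref{lem:hyp} in place of the explicit calculations.

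Sections \ref{sec:setup} and \ref{sec:forms} fix the notation and introduce the forms, and Section \ref{sec:main} states the formula. In Section \ref{sec:rational} we relate discriminants to $A(N)$, and traces of Frobenius to graded characters. Section \ref{sec:partial} gives the sum over lines, Section \ref{sec:hyp} identifies its terms, and Section \ref{sec:count} counts them.

\section{Setup}\label{sec:setup}
Let $p$ be any odd prime and $\kk=\overline{\bF}_p$. Cohomology has coefficients in $\qlbar$, where $\ell\neq p$. Let $V$ be a vector space over $\kk$ with a nondegenerate form $\br{\ ,\ }$, symmetric or alternating. Let $\tilde G$ be its isometry group, $G$ the identity component of $\tilde G$, and $\fg$ the Lie algebra of $G$. Thus $G$ is $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, and we assume $n\geq2$. We call an integer $j\geq1$ \emph{orthogonal} if $j$ is odd and the form is symmetric, or if $j$ is even and the form is alternating.

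Fix an isotropic line $l_0$ and put $V'=l_0^\perp/l_0$, with groups $\tilde G'\supset G'$. The Weyl group $W'$ of $G'$ is a parabolic subgroup of the Weyl group $W$ of $G$. The definitions of this section and of Sections \ref{sec:forms} and \ref{sec:rational} apply to $G'$ as well. If $G'=SO_2$, then its Weyl group is trivial and its flag variety is a point.

The \emph{Jordan type} of a nilpotent $N\in\fg$ is the partition $\lambda=(1^{m_1}2^{m_2}\cdots)$, where $m_j$ is the number of Jordan blocks of size $j$. Put $m_{>i}=\sum_{j>i}m_j$. We write $\lambda\pch{i,i}{i-1,i-1}$ for the result of replacing two parts $i$ by two parts $i-1$, and $\lambda\pch{i}{i-2}$ for the result of replacing one part $i$ by $i-2$. Zero parts are discarded.

We use the following standard facts; see \cite[Chapter IV]{ss70} or \cite[Sections 1 and 3]{jan04}. The $\tilde G$-orbit of $N$ is determined by $\lambda$. The component group $\tilde A(\lambda)$ of $Z_{\tilde G}(N)$ is an elementary abelian $2$-group, with one basis element $z_j$ for each orthogonal $j$ such that $m_j>0$. The class $z_j$ is represented by an involution equal to $-1$ on a nondegenerate Jordan block of size $j$ and to $1$ on the orthogonal complement of that block. The component group $A(\lambda)$ of $Z_G(N)$ consists of the classes of determinant $1$.

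We regard every $\tilde A(\lambda)$ as a subgroup of the elementary abelian $2$-group $\cA$ with basis $\{z_j\mid j\text{ orthogonal}\}$, and we put $z_0=id$. Elements of $\cA$ are written $z=\prod_jz_j^{a_j}$ with $a_j\in\{0,1\}$, where $a_j=0$ if $j$ is not orthogonal.

Let $\cB_N$ be the variety of Borel subalgebras of $\fg$ containing $N$. We let $W$ act on $H^k(\cB_N)$ as in \cite{lus81}, so that the action on $H^0$ is trivial. For $w\in W$ and $\gamma\in Z_G(N)$ put
\begin{equation}\label{eq:avg}
\Tr^k(w,N,\gamma)=\frac{1}{[\tilde G:G]}\sum_{h\in\tilde G/G}\tr\bigl(w\,(h\gamma h^{-1})^*,\,H^k(\cB_{hNh^{-1}})\bigr).
\end{equation}
Conjugation by $G$ is compatible with the Springer action. Hence this number is well defined, and it depends only on $w$ and the isometry class of $(V,N,\gamma)$. If $\tilde z\in Z_G(N)$ represents $z\in A(\lambda)$, we set
$$\tspx{\lambda,z}(w)=\sum_k(-1)^k\Tr^k(w,N,\tilde z)\,x^{k/2}.$$
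This agrees with the definition in \cite{kim18}. Indeed, the terms of \eqref{eq:avg} coincide unless $G$ is an even orthogonal group and all parts of $\lambda$ are even. In that case there are two $G$-orbits of type $\lambda$, and \cite{kim18} also takes the mean of their characters.

\section{Forms attached to a nilpotent element}\label{sec:forms}
Let $N\in\fg$ be nilpotent of Jordan type $\lambda$. Since $N$ is skew-adjoint, we have $(\ker N^r)^\perp=\im N^r$. For $r\geq0$ the form
$$B_r(u,u')=\br{u,N^ru'}$$
is symmetric if $r+1$ is orthogonal, and alternating otherwise. Its radical is $\ker N^r$, so it induces a nondegenerate form on
$$V_r=V/\ker N^r.$$
A Jordan block of size $j$ contributes $\max(j-r,0)$ to $\dim V_r$. Therefore
\begin{equation}\label{eq:rank}
m_j=\dim V_{j-1}-2\dim V_j+\dim V_{j+1}\qquad(j\geq1).
\end{equation}

For $i\geq1$ let $K_i=\ker N\cap\im N^{i-1}=N^{i-1}(\ker N^i)$. Transporting $B_{i-1}$ from $\ker N^i$ to $K_i$ gives the form
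$$(N^{i-1}u,v)_i=\br{u,v}\qquad(u\in\ker N^i,\ v\in K_i).$$
Its radical is $K_i\cap(\ker N^i)^\perp=K_{i+1}$, which has dimension $m_{>i}$. Thus $M_i=K_i/K_{i+1}$ is a nondegenerate space of dimension $m_i$. It is symmetric if $i$ is orthogonal, and alternating otherwise.

The group $Z_{\tilde G}(N)$ acts by isometries on each $V_r$ and each $M_i$. The determinants of these actions are $\pm1$, so they factor through $\tilde A(\lambda)$. Evaluating them on the involutions which represent the $z_j$, we find that if $g$ has class $z=\prod_jz_j^{a_j}$, then
\begin{equation}\label{eq:det}
\det(g|M_i)=(-1)^{a_i},\qquad\det(g|V_r)=D_r(z):=(-1)^{a_{r+1}+a_{r+3}+a_{r+5}+\cdots}.
\end{equation}
The last formula defines characters $D_r$ of $\cA$, for $r\geq0$. They separate the elements of $\cA$, since $D_{j-1}(z)D_{j+1}(z)=(-1)^{a_j}$. Moreover, for orthogonal $i\geq2$,
\begin{equation}\label{eq:flip}
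D_r(z_iz_{i-2})=-1\quad\text{if and only if}\quad r=i-1.
\end{equation}

\section{Main theorem}\label{sec:main}
The following statement combines the two parts of \cite[Theorem 4.1]{kim18}.

\begin{thm}\label{thm:main}
Let $\lambda=(1^{m_1}2^{m_2}\cdots)$ be the Jordan type of a nilpotent element of $\fg$, and let $z=\prod_jz_j^{a_j}\in A(\lambda)$. Then
$$\Res^W_{W'}\tspx{\lambda,z}=\sum_{i:\,m_i>0}x^{m_{>i}}\left[
\begin{aligned}
&\alpha_i(x)\,\tspx{\lambda\pch{i,i}{i-1,i-1},z}\\
&+\beta_i^+(x)\,\tspx{\lambda\pch{i}{i-2},z(z_iz_{i-2})^{a_i}}\\
&+\beta_i^-(x)\,\tspx{\lambda\pch{i}{i-2},z(z_iz_{i-2})^{a_i+1}}
\end{aligned}\right],$$
where, with $m=m_i$, the coefficients are as follows.
$$\renewcommand{\arraystretch}{2.3}
\begin{array}{l|c|c}
&\alpha_i(x)&\beta_i^\pm(x)\\\hline
i\textup{ not orthogonal}&\dfrac{x^m-1}{x-1}&0\\
i\textup{ orthogonal, }m\textup{ odd}&\dfrac{x^{m-1}-1}{x-1}&\dfrac{x^{m-1}\pm x^{(m-1)/2}}{2}\\
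i\textup{ orthogonal, }m\textup{ even}&\dfrac{x^{m-1}-1}{x-1}+(-1)^{a_i}x^{m/2-1}&\dfrac{x^{m-1}-(-1)^{a_i}x^{m/2-1}}{2}
\end{array}$$
Terms with coefficient zero, and terms involving $\lambda\pch{1}{-1}$, are omitted. Each remaining term has the form $\tspx{\lambda',z'}$, with $\lambda'$ a Jordan type for $G'$ and $z'\in A(\lambda')$.
\end{thm}

\begin{example}
Write $\chix{\lambda,z}$ for the value of $\tspx{\lambda,z}$ at $id\in W$. In rank one a Springer fiber is a point or $\mathbb{P}^1$. For $Sp_4$ the theorem gives
$$\chix{(2,2),id}=2(x+1)+(x-1)=3x+1,\qquad\chix{(2,2),z_2}=x+1.$$
For $SO_5$ it gives
$$\chix{(3,1,1),id}=(x+1)+2x=3x+1,\qquad\chix{(3,1,1),z_1z_3}=x+1.$$
The answers agree, as they must, since both orbits are subregular in $\mathfrak{sp}_4\simeq\mathfrak{so}_5$.
\end{example}

\section{Rational orbits and traces of Frobenius}\label{sec:rational}
\subsection{Discriminants}
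Let $t$ be a power of $p$, and let $E$ be a vector space over $\kk$ with a nondegenerate symmetric or alternating form. A \emph{$t$-Frobenius} of $E$ is an additive bijection $\Phi$ such that $\Phi(cu)=c^t\Phi(u)$ and $\br{\Phi u,\Phi v}=\br{u,v}^t$. Its fixed points $E^\Phi$ form an $\bF_t$-structure on $E$. Let $\chi$ be the quadratic character of $\bF_t^\times$, with $\chi(0)=0$. Put $\delta(E,\Phi)=\chi(d)$, where $d$ is the Gram determinant of a basis of $E^\Phi$.

\begin{lem}\label{lem:disc}
If $g$ is an isometry of $E$, then $\delta(E,g\Phi)=\det(g)\,\delta(E,\Phi)$.
\end{lem}
\begin{proof}
We may assume $E\neq0$. Let $\omega$ be the exterior product of a basis of $E$ with Gram determinant $1$. Then $\omega=\pm d^{-1/2}\omega_0$, where $\omega_0$ is the exterior product of a basis of $E^\Phi$ with Gram determinant $d$. Hence $\Phi\omega=d^{(1-t)/2}\omega=\delta(E,\Phi)\,\omega$. The same holds for $g\Phi$, and $g\omega=\det(g)\,\omega$.
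\end{proof}

\subsection{The twist of a nilpotent element}
Fix bases of $V$ and $V'$. For each Jordan type $\lambda$ of $G$ or $G'$, fix an element $N_\lambda$ of that type, and a representative $\tilde z$ in its centralizer for each $z\in A(\lambda)$. The matrices of these elements and of the two forms have entries in some finite field $\bF_{q_0}$. Put $q=q_0^2$, and let $F$ raise the coordinates to the $q$-th power. Then $F$ commutes with all $N_\lambda$ and $\tilde z$. Every element of $\bF_{q_0}$ is a square in $\bF_q$. So $-1$ is a square in $\bF_q$, and the spaces attached to $N_\lambda$ satisfy
\begin{equation}\label{eq:base}
\delta(V_r,F^e)=\delta(M_i,F^e)=1\qquad\text{for all }e\geq1.
\end{equation}

Let $\Phi$ be a $q^e$-Frobenius of $V$ which commutes with a nilpotent element $N\in\fg$. It induces a Frobenius morphism of $\cB_N$. Suppose that $\delta(V,\Phi)=1$. Then $G$ is split with respect to $\Phi$, so $\Phi^*$ commutes with $W$. We use \eqref{eq:avg} with $\gamma=\Phi$ to define
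$$\bT(N,\Phi)(w)=\sum_k(-1)^k\Tr^k(w,N,\Phi).$$
For $z\in A(\lambda)$ we abbreviate $\bT_e(\lambda,z)=\bT(N_\lambda,\tilde zF^e)$.

\begin{prop}\label{prop:twist}
Let $N$ be nilpotent of type $\lambda$, and let $\Phi$ be a $q^e$-Frobenius commuting with $N$ such that $\delta(V,\Phi)=1$. There is a unique $z=\prod_jz_j^{a_j}\in\cA$ with $D_r(z)=\delta(V_r,\Phi)$ for all $r\geq0$. It lies in $A(\lambda)$, and
$$\delta(M_i,\Phi)=(-1)^{a_i},\qquad\bT(N,\Phi)=\bT_e(\lambda,z).$$
\end{prop}
\begin{proof}
After applying an isometry we may assume $N=N_\lambda$. Then $g=\Phi F^{-e}$ is a linear isometry commuting with $N$. Let $z$ be its class. Lemma \ref{lem:disc} and \eqref{eq:base} give $\delta(V_r,\Phi)=\det(g|V_r)$ and $\delta(M_i,\Phi)=\det(g|M_i)$, and these are computed in \eqref{eq:det}. Taking $r=0$ shows that $g\in G$. Finally, $g$ and $\tilde z$ differ by an element of the connected group $Z_G(N)^0$, which acts trivially on cohomology. So $\Phi=gF^e$ and $\tilde zF^e$ have the same traces in \eqref{eq:avg}.
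\end{proof}

We call $z$ the \emph{twist} of $(N,\Phi)$. In particular, $(N_\lambda,\tilde zF^e)$ has twist $z$.

\subsection{Recovering the grading}
Fix an isomorphism $\qlbar\simeq\mathbb{C}$.

\begin{prop}[Springer \cite{spr84}]\label{prop:pure}
If a $q$-Frobenius commutes with a nilpotent element $N$, then its eigenvalues on $H^k(\cB_N)$ have absolute value $q^{k/2}$.
\end{prop}
\begin{proof}
We recall the argument, to make clear that it applies for every odd $p$. Let $\rho$ be a cocharacter of $G$ for which $N$ has weight $2$ and a Jordan block of size $j$ has weights $1-j,3-j,\ldots,j-1$ \cite[Section 3]{jan04}. The centralizer of $N$ in $\fg$ has weights $\geq0$. The trace form on $\fg$ is nondegenerate, so the orthogonal complement $[\fg,N]$ of this centralizer contains all positive weight spaces. Thus $[\fg,N]$ has a graded complement $\fs$ with weights $\leq0$, and the action $s\cdot X=s^2\Ad(\rho(s)^{-1})X$ of $\mathbb{G}_m$ contracts $S=N+\fs$ to $N$.

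The equality $[\fg,X]+\fs=\fg$ holds for $X=N$, hence for all $X\in S$ by contraction. So the action map $G\times S\to\fg$ is smooth. It follows by base change that the preimage $\tilde S$ of $S$ in the smooth variety $\tilde\fg=\{(X,\mathfrak{b})\mid\mathfrak{b}\text{ a Borel subalgebra},\ X\in\mathfrak{b}\}$ is smooth. The map $\tilde S\to S$ is proper and $\mathbb{G}_m$-equivariant, and for such a map to a contracted affine space, restriction to the central fiber is an isomorphism on cohomology \cite{spr84}. Thus $H^k(\tilde S)\simeq H^k(\cB_N)$. After replacing the Frobenius by a power, all these objects are rational. By \cite[3.3]{del80}, the left side has weights $\geq k$ since $\tilde S$ is smooth, and the right side has weights $\leq k$ since $\cB_N$ is proper.
\end{proof}

The sequences $(\theta^e)_{e\geq1}$, for $\theta\in\qlbar^\times$, are linearly independent. Their span $\cR$ is therefore the group algebra of $\qlbar^\times$, and
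$$\wt\bigl((\theta^e)_e\bigr)=x^{\log_q|\theta|}$$
defines an algebra homomorphism from $\cR$ to the ring of polynomials in $x$ with real exponents. It sends $(q^e)_e$ to $x$.

\begin{cor}\label{cor:wt}
The sequence $(\bT_e(\lambda,z)(w))_e$ lies in $\cR$, and $\wt$ sends it to $\tspx{\lambda,z}(w)$.
\end{cor}
\begin{proof}
Let $H_\theta^k$ be the generalized $\theta$-eigenspace of $F^*$ in $H^k(\cB_{N_\lambda})$. Since $w\tilde z^*$ commutes with $F^*$,
$$\tr\bigl(w(\tilde zF^e)^*,H^k(\cB_{N_\lambda})\bigr)=\sum_\theta\tr(w\tilde z^*,H^k_\theta)\,\theta^e.$$
By Proposition \ref{prop:pure}, $\wt$ sends this sequence to $\tr(w\tilde z^*,H^k(\cB_{N_\lambda}))\,x^{k/2}$. The same argument applies to each term of \eqref{eq:avg}.
\end{proof}

\section{Partial Springer resolution}\label{sec:partial}
Let $N$ and $\Phi$ be as in Proposition \ref{prop:twist}. If $l\subset\ker N$ is a $\Phi$-stable isotropic line, they induce $N_l$ and $\Phi_l$ on $l^\perp/l$. Over $\bF_{q^e}$ the space $V$ is the orthogonal sum of $l^\perp/l$ and a hyperbolic plane, so $\delta(l^\perp/l,\Phi_l)=1$.

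\begin{prop}\label{prop:lines}
We have $\Res^W_{W'}\bT(N,\Phi)=\sum_l\bT(N_l,\Phi_l)$, where $l$ runs over the $\Phi$-stable isotropic lines in $\ker N$.
\end{prop}
\begin{proof}
The projection $\pi\colon\tilde\fg\to\fg$ is small, and it is a Galois covering with group $W$ over the regular semisimple locus. The deck transformations therefore extend uniquely to $R\pi_*\qlbar$, and the Springer action is the resulting action on stalks \cite{lus81}, \cite[Section 13]{jan04}.

Let $\cP$ be the variety of isotropic lines. As in \cite[Section 2]{bm83}, factor $\pi$ as
$$\tilde\fg\xrightarrow{\ \eta\ }\{(X,l)\in\fg\times\cP\mid Xl\subset l\}\xrightarrow{\ \xi\ }\fg.$$
Locally on $\cP$, the map $\eta$ is the product of the map $\pi$ for $G'$ with the identity map of a smooth variety. So $\eta$ is small, and the deck transformations in $W'$ extend uniquely to $\cK=R\eta_*\qlbar$. By uniqueness, this action has three properties:
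\begin{enumerate}[label=$\bullet$]
\item on $R\xi_*\cK=R\pi_*\qlbar$ it is the restriction of the action of $W$;
\item on the stalk of $\cK$ at $(N,l)$ it is the Springer action on $H^*(\cB_{N_l})$;
\item it commutes with Frobenius, because the deck transformations are rational.
\end{enumerate}
Here $l^\perp/l$ is identified with $V'$ by an element of $G$ which carries $l$ to $l_0$.

The fiber $\xi^{-1}(N)$ is the projective variety of isotropic lines in $\ker N$. Apply Grothendieck's trace formula on this fiber to $\Hom_{W'}(\sigma,\cK)$ for each irreducible representation $\sigma$ of $W'$. Multiplying by $\tr(w,\sigma)$ and summing over $\sigma$, we obtain for $w\in W'$
$$\sum_k(-1)^k\tr\bigl(w\Phi^*,H^k(\cB_N)\bigr)=\sum_l\sum_k(-1)^k\tr\bigl(w\Phi_l^*,H^k(\cB_{N_l})\bigr).$$
Transporting $(N,\Phi,l)$ by an element of $\tilde G\setminus G$ changes the identification of $l^\perp/l$ with $V'$ by an element of $\tilde G'\setminus G'$. So averaging the left side over $\tilde G/G$ averages each term on the right over $\tilde G'/G'$.
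\end{proof}

\section{Restriction to a hyperplane}\label{sec:hyp}
Keep $N$ and $\Phi$ as above, and put $t=q^e$. From now on we work with $\Phi$-fixed points, so that $V$, $V_r$, $K_i$ and $M_i$ denote vector spaces over $\bF_t$.

Let $l\subset\ker N$ be a line spanned by $v$. There is a unique $i$ with $v\in K_i\setminus K_{i+1}$. Write $v=N^{i-1}u$ and put
$$c=(v,v)_i=\br{u,v}.$$
If $i\geq2$, then $l$ is isotropic, since $\im N$ is orthogonal to $\ker N$. If $i=1$, then $l$ is isotropic exactly when $c=0$. Assume that $l$ is isotropic, and let $V'_r$ be the spaces attached to $N_l$ as in Section \ref{sec:forms}.

\begin{lem}\label{lem:hyp}
For every $r\geq0$, the space $V_r$ is isometric to the orthogonal sum of $V'_r$ and
$$E_r=\begin{cases}
0&\textup{if }r\geq i,\\
\textup{a line with Gram matrix }(c)&\textup{if }r=i-1\textup{ and }c\neq0,\\
\textup{a hyperbolic plane}&\textup{otherwise.}
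\end{cases}$$
\end{lem}
\begin{proof}
The restriction of $B_r$ to $l^\perp$ is the pullback of the corresponding form for $N_l$. Hence $V'_r$ is the quotient of $H$ by its radical, where $H$ is the image of $l^\perp$ in $V_r$.

If $r\geq i$, then $v\notin\im N^r=(\ker N^r)^\perp$. So the hyperplane $l^\perp$ does not contain $\ker N^r$, and $H=V_r$.

If $r<i$, put $y=N^{i-1-r}u$. Then $N^ry=v$, so $y$ is nonzero in $V_r$, and $H$ is its orthogonal complement for $B_r$. The number $B_r(y,y)=\br{N^{i-1-r}u,v}$ equals $c$ if $r=i-1$. It vanishes if $r<i-1$, because $Nv=0$. When it is nonzero, $V_r$ is the orthogonal sum of $H$ and $\bF_ty$. When it is zero, $H$ has radical $\bF_ty$, and $V_r$ is isometric to the orthogonal sum of $H/\bF_ty$ and a hyperbolic plane.
\end{proof}

\begin{cor}\label{cor:type}
Suppose that $(N,\Phi)$ has type $\lambda$ and twist $z$. Then the type and twist of $(N_l,\Phi_l)$ are
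$$\bigl(\lambda\pch{i,i}{i-1,i-1},\,z\bigr)\quad\textup{if }c=0,\qquad\bigl(\lambda\pch{i}{i-2},\,z(z_iz_{i-2})^b\bigr)\quad\textup{if }\chi(c)=(-1)^b.$$
\end{cor}
\begin{proof}
The sequence $(\dim E_r)_{r\geq0}$ is $(2,\ldots,2,2,0,\ldots)$ if $c=0$ and $(2,\ldots,2,1,0,\ldots)$ otherwise, with its last nonzero entry at $r=i-1$. Now \eqref{eq:rank} gives the type. A hyperbolic plane has $\delta=1$, since $-1$ is a square. So $V'_r$ and $V_r$ have the same $\delta$, except when $c\neq0$ and $r=i-1$, where the two values differ by the factor $\chi(c)$. Now \eqref{eq:flip} gives the twist.
\end{proof}

\section{Counting lines}\label{sec:count}
Let $M$ be a nondegenerate symmetric space of dimension $m\geq1$ over $\bF_t$, and let $\delta$ be the quadratic character of its Gram determinant. As $-1$ is a square, the number of $v\in M$ with $(v,v)=c$ is \cite[Theorems 6.26 and 6.27]{ln97}
$$\nu(c)=\begin{cases}
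t^{m-1}+\delta\chi(c)\,t^{(m-1)/2}&\text{if $m$ is odd,}\\
t^{m-1}+\delta(t-1)\,t^{m/2-1}&\text{if $m$ is even and $c=0$,}\\
t^{m-1}-\delta\,t^{m/2-1}&\text{if $m$ is even and $c\neq0$.}
\end{cases}$$
Indeed, diagonalizing the form gives $\nu(c)=t^{m-1}+t^{-1}\delta\tau^m\sum_{s\neq0}\chi(s)^m\psi(-sc)$, where $\psi$ is a nontrivial additive character and $\tau$ is its quadratic Gauss sum, with $\tau^2=t$.

Thus $M$ contains $(\nu(0)-1)/(t-1)$ isotropic lines. For $c\neq0$ it contains $\nu(c)/2$ lines on which the nonzero values of the form lie in the square class of $c$, since each such line has exactly two vectors with $(v,v)=c$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e\geq1$, and take $N=N_\lambda$, $\Phi=\tilde zF^e$ and $t=q^e$. Fix $i$ with $m_i>0$. If $i$ is not orthogonal, then all $(t^{m_i}-1)/(t-1)$ lines of $M_i$ are isotropic. If $i$ is orthogonal, we apply the count above to $M_i$, for which $\delta=(-1)^{a_i}$ by Proposition \ref{prop:twist}. In either case $M_i$ has exactly
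$$\alpha_i(t)\text{ lines with }(v,v)_i=0,\qquad\beta_i^\pm(t)\text{ lines with }\chi((v,v)_i)=\pm(-1)^{a_i},$$
where $v$ denotes a vector spanning the line. Each line of $M_i=K_i/K_{i+1}$ is the image of $t^{m_{>i}}$ lines of $K_i$. For $i=1$, the lines with $(v,v)_1\neq0$ are not isotropic in $V$ and must be left out; these account for the terms involving $\lambda\pch{1}{-1}$.

By Proposition \ref{prop:lines}, Corollary \ref{cor:type} and Proposition \ref{prop:twist} for $G'$, we conclude that
$$\Res^W_{W'}\bT_e(\lambda,z)=\sum_{i:\,m_i>0}q^{em_{>i}}\left[
\begin{aligned}
&\alpha_i(q^e)\,\bT_e\bigl(\lambda\pch{i,i}{i-1,i-1},z\bigr)\\
&+\beta_i^+(q^e)\,\bT_e\bigl(\lambda\pch{i}{i-2},z(z_iz_{i-2})^{a_i}\bigr)\\
&+\beta_i^-(q^e)\,\bT_e\bigl(\lambda\pch{i}{i-2},z(z_iz_{i-2})^{a_i+1}\bigr)
\end{aligned}\right],$$
with the same omissions as in the theorem. Each remaining term has a nonzero polynomial as its coefficient, so it comes from an actual line for some $e$. Its label $(\lambda',z')$ therefore satisfies $z'\in A(\lambda')$, by Proposition \ref{prop:twist}.

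Evaluate this identity at $w\in W'$ and let $e$ vary. We obtain an identity in $\cR$, and by Corollary \ref{cor:wt} the homomorphism $\wt$ turns it into the formula of the theorem.
\end{proof}

\begin{rmk}
Induction on $n$ now shows that $\chix{\lambda,z}$ is a polynomial in $x$. Taking $z=id$, we recover the known fact \cite{sho83} that $H^k(\cB_N)=0$ for odd $k$. Hence $\chix{\lambda,id}=\sum_k\dim H^{2k}(\cB_N)\,x^k$, and the theorem computes the Betti numbers of $\cB_N$.
\end{rmk}

\end{document}
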